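\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{ProofOf}[1]{\medskip\noindent{\bfseries Proof of #1. }}{\mbox{}\hfill\rule{5.6pt}{6pt}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ds}{\displaystyle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}

\title{Long time behaviour of particles in a vibrating medium:\\ a short proof, one Fourier mode at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Vlasov equation with memory which models particles exchanging energy with a vibrating environment. Vavasseur proved that the spatial density of any finite energy solution becomes quasi-stationary, and that the distribution function approaches the set of spatially-stationary states. We give a short, self-contained proof of this theorem under the original hypotheses, with or without confinement. The energy balance controls almost every Fourier mode of the density separately. An elementary scalar Tauberian lemma shows that each such mode slows down, and dominated convergence sums the modes. The proof also shows that one of the hypotheses is superfluous in the confined case.
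\end{abstract}

{\small\noindent{\bf Keywords.} Vlasov equation with memory. Positive definite kernels. Long time behaviour.

\noindent{\bf Math.~Subject Classification.} 82C70, 35Q83, 35B40, 40E05.}

\section{Introduction}

\subsection{Presentation of the model}

We study, as $t\to\infty$, the non negative measures $f_t=f(t)$ on $\R^d_x\times\R^d_v$ which start from a given $f_0$ and solve
\begin{align}
\label{kin}
&\partial_t f+v\cdot\nabla_x f=\nabla_x(V+\Phi)\cdot\nabla_v f,\\
\label{Phi}
&\Phi(t)=\Phi_0(t)-\int_0^t p(t-s)\,\Sigma\ast\rho(s)\ud s,
\qquad \rho(t)=\int_{\R^d_v}\ud f_t .
\end{align}
Here $V$ is an external potential and $\Phi$ is the response of the environment. In the motivating example, a membrane is attached to each point $x$ and obeys a wave equation forced by the passing particles. Solving this wave equation yields \eqref{Phi}, where $\Phi_0$ comes from the initial state of the membranes \cite{BGV}.

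The model with one particle is due to Bruneau and De Bi\`evre \cite{BdB}, who showed that the membranes produce a friction force. Relaxation of a particle coupled to a wave field had been obtained earlier by Komech, Spohn and Kunze \cite{KSK}. Solutions of the kinetic equation were constructed in \cite{BGV}, and a version with a Fokker--Planck term is treated in \cite{AGV}. Equilibria and relaxation rates for finitely many particles are the subject of the recent work \cite{GMOR}.

The large time behaviour of general solutions of \eqref{kin}--\eqref{Phi} was determined by Vavasseur \cite{Va}. We know of no other proof of his theorem. Our purpose is to give a simpler one.

\subsection{Statement of the results}

\subsubsection*{The theorem}

Set $\mathscr E(g)=\int\big(V(x)+|v|^2/2\big)\ud g$. The hypotheses are those of \cite{Va}:
\begin{itemize}
\item[\bf(H1)] $f_0$ is a non negative measure of finite mass $\m$, and $\mathscr E(f_0)<\infty$.
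\item[\bf(H2)] $\Phi_0\in C(\R_+;W^{2,\infty}(\R^d))$, \ $p\in L^1_{loc}(\R)$, \ $\Sigma\in C^2_0(\R^d)$, \ $0\le V\in W^{2,\infty}_{loc}(\R^d)$.
\item[\bf(H3)] $\nabla\Phi_0\in L^1(\R_+;L^\infty(\R^d))$, \ $p=P'$ with $P\in L^1(\R)$, \ $\hat P\le0$, \ $\hat\Sigma\ge0$.
\item[\bf(H4)] $\nabla\Phi_0\in L^\infty(\R_+\times\R^d)$, \ $P\in L^\infty(\R)$, \ $|\nabla V|\le\alpha+\beta V$ for some $\alpha,\beta\geq0$.
\item[\bf(H5)] $\hat P(\omega)\ne0$ for $\omega\ne0$, and $\supp\hat\Sigma=\R^d$.
\end{itemize}
We take $P$ continuous and put $\kappa=-P(0)$. For a fixed finite measure $\mu\geq 0$ on $\R^d$, let $(\mathcal S^\mu_t)_{t\in\R}$ be the solution group of the linear equation
\[
\partial_t g+v\cdot\nabla_x g=\nabla_x(V-\kappa\,\Sigma\ast\mu)\cdot\nabla_v g .
\]
A measure $g$ with spatial density $\mu$ is \emph{spatially-stationary}, written $g\in SEq$, if $\mathcal S^\mu_tg$ has spatial density $\mu$ for every $t\in\R$. The distances below are defined in Section \ref{notations}.

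\begin{theo}[{\cite[Theorems 1.1 and 4.1]{Va}}]
\label{main}
Assume {\bf(H1)--(H5)}. Let $f$ be a solution of \eqref{kin}--\eqref{Phi} and let $T>0$.
\begin{enumerate}
\item If $V(x)\to+\infty$ as $|x|\to\infty$, or more generally if $(f_t)_{t\ge0}$ is tight, then
\[
\begin{array}{llll}
(i)&\ds\lim_{u\to\infty}|\rho|_{C^{1/2}_W(u,\infty)}=0,&
(iii)&\ds\lim_{t\to\infty}\|\partial_t\Sigma\ast\rho(t)\|_{W^{1,\infty}(\R^d)}=0,\\[3mm]
(ii)&\ds\lim_{t\to\infty}W(f(t),SEq)=0,&
(iv)&\ds\lim_{u\to\infty}\sup_{|t|\le T}W\big(f(u+t),\mathcal S^{\rho(u)}_tf(u)\big)=0.
\end{array}
\]
When $\m=1$, the same statements hold with $W_1$ in place of $W$.
\item Without tightness, $(iii)$ holds, $(ii)$ and $(iv)$ hold with $W$ replaced by any metric $\dist$ for the weak star topology, and
\begin{equation}
\label{slow}
\lim_{u\to\infty}\sup_{|t|\le T}\dist\big(\rho(u+t),\rho(u)\big)=0 .
\end{equation}
\end{enumerate}
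\end{theo}

No result of \cite{Va} is used in our proof. The proof also gives $(i)$ for every H\"older exponent in $(0,1)$, and part 1 without {\bf(H4)} (Remark \ref{extension}).

\subsubsection*{The method and its sources}

We keep from \cite{Va} the integration by parts in the memory term, the resulting energy balance, and the general plan of proving $(iii)$ first and then examining limit points. The argument is shortened in three places.
\begin{itemize}
\item To prove $(iii)$, \cite{Va} converts the dissipation into an $L^2_tW^{1,\infty}_x$ bound on $P\ast\partial_t\Sigma\ast\rho$, by approximating $\Sigma$ with convolution squares. It then removes $P$ by a spectral synthesis theorem in $L^1(\R)$, and finally upgrades the convergence from $L^\infty$ to $W^{1,\infty}$. We apply Fatou's lemma to the dissipation itself, which leaves a scalar problem for almost every spatial frequency. Plancherel's formula solves that problem, and dominated convergence gives the $W^{1,\infty}$ norm at once.
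\item Compactness in a space of paths and the passage to the limit in the nonlinear equation are replaced by one linear estimate. The same estimate justifies the method of characteristics.
\item The interpolation inequality behind $(i)$, \cite[Proposition 2.7]{Va}, is not needed. Statement $(i)$ follows from the $W$ version of \eqref{slow} because $\rho$ is Lipschitz in time.
\end{itemize}
The scalar lemma (Lemma \ref{tauber}) is classical in nature. Deducing decay from a bounded positive definite form goes back to work of Halanay \cite{Ha} and Staffans \cite{St} on Volterra equations. The frequency cut-offs with which we prove it are those of Ingham \cite{In}, with the origin removed as in Chill and Seifert \cite[Section 2.2]{CS}. Our contribution is the reduction of Theorem \ref{main} to this lemma.

\subsection{Organization of the paper}

Section \ref{sec-prel} collects two preliminary facts, on the kernels and on linear transport. Section \ref{sec-est} establishes the energy estimate. Theorem \ref{main} is proved in Section \ref{sec-long}.

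\subsection{Notations and conventions}\label{notations}

We write $\hat F(\xi)=\int e^{-ix\cdot\xi}F(x)\ud x$ and $\langle g,\chi\rangle=\int\chi\ud g$. The centred ball of radius $R$ is $B_R$, and gradients of potentials are taken in $x$. With $\|\chi\|_{W^{1,\infty}}=\|\chi\|_\infty+\|\nabla\chi\|_\infty$, we set
\[
W(\mu,\mu')=\sup_{\|\chi\|_{W^{1,\infty}}\le1}\langle\mu-\mu',\chi\rangle,
\qquad
|\rho|_{C^{1/2}_W(I)}=\sup_{s\ne t\in I}\frac{W(\rho(t),\rho(s))}{|t-s|^{1/2}} .
\]
The Kantorovich--Rubinstein distance $W_1$ is taken for the cost $\min(|z-z'|,1)$. By duality, $W_1\le2W$ on probability measures.

The symbol $\wto$ denotes weak star convergence, that is, convergence against $C_0$. The non negative measures of mass at most $\m$ form a compact metrizable set for this topology, and $\dist$ is any metric which induces it on this set. If $\mu_k\wto\mu$ and all these measures have the same mass, then $\mu_k\to\mu$ against bounded continuous functions, and hence $W(\mu_k,\mu)\to0$ \cite[Theorem 11.3.3]{Du}.

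A \emph{solution} is a $W$-continuous curve of finite non negative measures which satisfies the equation in the sense of distributions.

\section{Preliminary discussion}\label{sec-prel}

Hypotheses {\bf(H1)--(H3)} are in force from now on.

\subsection{Spectral representation of the kernels}

Put $K=-P$, $w=\hat K/(2\pi)$ and $\nu=\hat\Sigma/(2\pi)^d$. Since $K\in L^1(\R)$, the function $w\ge0$ is continuous.

\begin{lemma}
\label{bochner}
The function $w$ is integrable, $\nu$ is a non negative measure with $\int(1+|\xi|^2)\ud\nu<\infty$, and
\[
K(t)=\int_\R e^{i\omega t}w(\omega)\ud\omega,\qquad \Sigma(x)=\int_{\R^d}e^{ix\cdot\xi}\ud\nu(\xi).
\]
In particular the real function $K$ is even, and $|K|\le K(0)=\kappa$.
\end{lemma}

\begin{ProofOf}{Lemma \ref{bochner}}
This is Bochner's argument. Let $F$ be $K$, $\Sigma$ or $-\Delta\Sigma$, defined on $\R^\ell$ with $\ell=1$ or $d$. It is continuous, and it is integrable or bounded. Its Fourier transform is a non negative distribution, hence a measure. If $H_\epsilon$ denotes the heat kernel, then
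\[
(2\pi)^{-\ell}\int e^{-\epsilon|\xi|^2}\ud\hat F(\xi)=(F\ast H_\epsilon)(0)\xrightarrow[\epsilon\to0]{}F(0).
\]
By monotone convergence $\hat F$ has finite mass, and Fourier inversion applies.
\end{ProofOf}

\subsection{Estimates along the characteristic curves}

Let $I\ni0$ be a compact interval. We call $\Lambda\in L^\infty(I;W^{2,\infty}(\R^d))$ \emph{admissible} if $\nabla\Lambda$ is continuous on $I\times\R^d$. The potential $\Phi$ in \eqref{Phi} is admissible on every $[0,T]$, and so are the potentials $-\kappa\Sigma\ast\mu$. Consider
\begin{equation}
\label{lin}
\partial_tg+v\cdot\nabla_xg=\nabla(V+\Lambda)\cdot\nabla_vg,
\end{equation}
and let $\varphi_s^t$ be the flow, from time $s$ to time $t$, of $\dot X=Y$, $\dot Y=-\nabla(V+\Lambda(t))(X)$. With $h(x,v)=(1+|v|^2+2V(x))^{1/2}$, every trajectory satisfies
\begin{equation}
\label{h}
\Big|\frac{\ud}{\ud t}h(X,Y)\Big|=\frac{|Y\cdot\nabla\Lambda(t,X)|}{h(X,Y)}\le\|\nabla\Lambda(t)\|_\infty,
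\qquad |\dot X|=|Y|\le h(X,Y).
\end{equation}
So the flow is defined on all of $I$, and the trajectories which meet a given bounded set stay in a common ball.

\begin{lemma}
\label{stab}
Let $\Lambda$ be admissible, with flow $\varphi$, and let $\chi\in C_c^\infty(\R^{2d})$. There exist $R$ and $C$ with the following property. If $g$ solves \eqref{lin} with any admissible potential $\tilde\Lambda$ in place of $\Lambda$, and $g$ has mass at most $M$ on $I$, then
\[
\sup_{t\in I}\big|\langle g_t,\chi\rangle-\langle g_0,\chi\circ\varphi_0^t\rangle\big|
\le CM\int_I\|\nabla(\tilde\Lambda-\Lambda)(s)\|_{L^\infty(B_R)}\ud s .
\]
\end{lemma}

Taking $\tilde\Lambda=\Lambda$, we see that a solution of \eqref{lin} is the push-forward of $g_0$ by $\varphi_0^t$. The converse is the chain rule. Thus mass is conserved and $\mathcal S^\mu$ is well defined.

\begin{ProofOf}{Lemma \ref{stab}}
For $0<\epsilon\le1$, let $V_\epsilon\ge0$ and $\Lambda_\epsilon$ be mollifications in $x$, with flow $\varphi_\epsilon$. Fix $t\in I$ and set $\psi_\epsilon(s)=\chi\circ(\varphi_\epsilon)_s^t$. This is a $C^1$ solution of \eqref{lin} for the mollified potentials.

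By \eqref{h}, the trajectories which meet $\supp\chi$ stay in a ball $B_R$ independent of $\epsilon$. The vector fields are locally Lipschitz uniformly in $\epsilon$ and converge locally uniformly. Hence $\supp\psi_\epsilon(s)\subset B_R$, and Gronwall's lemma gives $|\nabla_v\psi_\epsilon|\le C$, uniformly in $s,t,\epsilon$, and $\psi_\epsilon(0)\to\chi\circ\varphi_0^t$ pointwise. Testing the equation of $g$ with $\psi_\epsilon$ gives
\[
\langle g_t,\chi\rangle-\langle g_0,\psi_\epsilon(0)\rangle
=\int_0^t\big\langle g_s,\nabla(V_\epsilon-V+\Lambda_\epsilon-\tilde\Lambda)\cdot\nabla_v\psi_\epsilon\big\rangle\ud s .
\]
Let $\epsilon\to0$.
\end{ProofOf}

\section{Explicit estimates}\label{sec-est}

\subsection{Main estimate}

Fix a solution $f$ of \eqref{kin}--\eqref{Phi}, and write $E(t)=\mathscr E(f_t)$. The measure $f_t$ is the push-forward of $f_0$ by the flow of $\Phi$. By \eqref{h}, $h\circ\varphi_0^t\le h+C_T$ on $[0,T]$, and $h\in L^2(f_0)$ by {\bf(H1)}. Therefore $E$ is locally bounded, and the differentiations along characteristics below may be done under the integral sign.

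The Fourier modes of the density and their derivatives are
\begin{equation}
\label{a}
a(t,\xi)=\int e^{-ix\cdot\xi}\ud f_t,\qquad
\dot a(t,\xi)=\partial_ta(t,\xi)=-i\int(\xi\cdot v)\,e^{-ix\cdot\xi}\ud f_t .
\end{equation}
Both are continuous in $(t,\xi)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{a-bound}
|a|\le\m,\qquad \int|v|\ud f_t\le\sqrt{2\m E(t)},\qquad|\dot a(t,\xi)|\le|\xi|\sqrt{2\m E(t)} .
\end{equation}
The dissipation in the mode $\xi$ up to time $T$ is measured by
\[
Q_T(\xi)=\int_\R\Big|\int_0^Te^{-i\omega t}\,\dot a(t,\xi)\ud t\Big|^2w(\omega)\ud\omega\ \ge0 .
\]

\begin{proposition}
\label{energy}
There is a constant $\mathcal E$ such that
$\ds E(T)+\frac12\int Q_T\ud\nu\le\mathcal E$ for all $T\ge0$.
\end{proposition}

\subsection{The energy balance}

Set $U(t)=\Sigma\ast\rho(t)$. By Lemma \ref{bochner}, $U(t,x)=\int e^{ix\cdot\xi}a(t,\xi)\ud\nu(\xi)$. Since $\nu$ has a second moment, \eqref{a-bound} allows us to differentiate this formula in $t$ and then in $x$. We get
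\begin{equation}
\label{eta}
\|\partial_tU(t)\|_{W^{1,\infty}}\le\eta(t):=\int(1+|\xi|)\,|\dot a(t,\xi)|\ud\nu(\xi).
\end{equation}
As $p=-K'$, an integration by parts in \eqref{Phi} gives
\begin{equation}
\label{dev}
\Phi(t)=A(t)-\kappa U(t)+\int_0^tK(t-s)\,\partial_tU(s)\ud s,\qquad A(t)=\Phi_0(t)+K(t)U(0).
\end{equation}
The function $\gamma(t)=\|\nabla A(t)\|_\infty$ belongs to $L^1(\R_+)$ by {\bf(H3)}.

\begin{ProofOf}{Proposition \ref{energy}}
Along characteristics we find $E'(t)=-\int v\cdot\nabla\Phi(t)\ud f_t$. By \eqref{a}, $\int v\cdot\nabla e^{ix\cdot\xi}\ud f_t=\overline{\dot a(t,\xi)}$. Inserting \eqref{dev} and the Fourier representation of $U$, we obtain
\[
E'(t)=-\int v\cdot\nabla A(t)\ud f_t
+\mathrm{Re}\int\Big(\kappa\,a(t,\xi)-\int_0^tK(t-s)\,\dot a(s,\xi)\ud s\Big)\overline{\dot a(t,\xi)}\ud\nu(\xi).
\]
Here and below, Fubini's theorem applies by \eqref{a-bound} and Lemma \ref{bochner}. For each $\xi$, the parity of $K$ and its Fourier representation give
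\[
\mathrm{Re}\int_0^T\!\!\int_0^tK(t-s)\,\dot a(s)\overline{\dot a(t)}\ud s\ud t
=\frac12\int_0^T\!\!\int_0^TK(t-s)\,\dot a(s)\overline{\dot a(t)}\ud s\ud t=\frac12Q_T .
\]
Integrating over $[0,T]$, we arrive at
\begin{align*}
E(T)+\frac12\int Q_T\ud\nu
&=E(0)+\frac\kappa2\int\big(|a(T)|^2-|a(0)|^2\big)\ud\nu-\int_0^T\!\!\int v\cdot\nabla A\ud f_t\ud t\\
&\le E(0)+\frac\kappa2\,\m^2\,\Sigma(0)+\|\gamma\|_{L^1}\sqrt{2\m M_T},
\end{align*}
where $M_T=\sup_{[0,T]}E<\infty$. The right hand side is non decreasing in $T$, so it also bounds $M_T$. This inequality has the form $M_T\le C(1+\sqrt{M_T})$ with $C$ independent of $T$. Hence $M_T$ is bounded, and so is the right hand side.
\end{ProofOf}

We put $L=\sqrt{2\m\mathcal E}$. By \eqref{a-bound}, \eqref{eta} and \eqref{dev},
\begin{equation}
\label{bounds}
|\dot a(t,\xi)|\le L|\xi|,\qquad \sup_{t\geq0}\eta(t)<\infty,\qquad\|\nabla\Phi(t)\|_\infty\le\gamma(t)+C .
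\end{equation}

\section{Long time behaviour}\label{sec-long}

We now also assume {\bf(H4)--(H5)}. Thus $w>0$ on $\R\setminus\{0\}$ and $\supp\nu=\R^d$.

\subsection{Relaxation of the Fourier modes}

\begin{proposition}
\label{relax}
We have $\eta(t)\to0$ as $t\to\infty$.
\end{proposition}

The proof rests on a statement about a single function of time.

\begin{lemma}
\label{tauber}
Let $a\in C^1(\R_+;\mathbb C)$ be bounded, with $\dot a$ bounded and uniformly continuous. Let $w\ge0$ be continuous on $\R$ and positive on $\R\setminus\{0\}$. If
\[
\liminf_{T\to\infty}\int_\R\Big|\int_0^Te^{-i\omega t}\,\dot a(t)\ud t\Big|^2w(\omega)\ud\omega<\infty,
\]
then $\dot a(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{ProofOf}{Proposition \ref{relax}}
By Proposition \ref{energy} and Fatou's lemma, $\liminf_{T\to\infty}Q_T(\xi)<\infty$ for $\nu$-almost every $\xi$. Differentiating \eqref{a} along characteristics gives
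\[
\partial_t\dot a(t,\xi)=\int\big(i\xi\cdot\nabla(V+\Phi(t))-(\xi\cdot v)^2\big)e^{-ix\cdot\xi}\ud f_t .
\]
Under {\bf(H4)} the function $\gamma$ is bounded, so $\nabla\Phi$ is bounded by \eqref{bounds}. Moreover $\int|\nabla V|\ud f_t\le\alpha\m+\beta\mathcal E$ and $\int|v|^2\ud f_t\le2\mathcal E$. Thus $\dot a(\cdot,\xi)$ is Lipschitz for each $\xi$, and Lemma \ref{tauber} shows that
\[
\lim_{t\to\infty}\dot a(t,\xi)=0\quad\text{for $\nu$-almost every }\xi .
\]
The integrand in \eqref{eta} is at most $L(|\xi|+|\xi|^2)\in L^1(\nu)$. We conclude by dominated convergence.
\end{ProofOf}

\begin{ProofOf}{Lemma \ref{tauber}}
Let $b$ be $\dot a$ extended by $0$ to $\R$, and let $b_T=b\,\mathbf 1_{[0,T]}$. Choose a Schwartz function $\theta$ such that $\hat\theta\in C_c^\infty(\R)$ equals $1$ near $0$, and set $\theta_r=r^{-1}\theta(\cdot/r)$. For $0<\epsilon<1$, write
\[
b=\theta_{1/\epsilon}\ast b+G\ast b+(b-\theta_\epsilon\ast b),\qquad G=\theta_\epsilon-\theta_{1/\epsilon}.
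\]

{\it Low frequencies.} Integrating by parts,
\[
|\theta_{1/\epsilon}\ast b(t)|=\Big|\int_0^\infty(\theta_{1/\epsilon})'(t-s)\,a(s)\ud s-\theta_{1/\epsilon}(t)\,a(0)\Big|
\le\epsilon\,\|a\|_\infty\big(\|\theta'\|_{L^1}+\|\theta\|_\infty\big).
\]

{\it Intermediate frequencies.} The function $\hat G(\omega)=\hat\theta(\epsilon\omega)-\hat\theta(\omega/\epsilon)$ has compact support in $\R\setminus\{0\}$, so $|\hat G|^2\le C_\epsilon w$. By Plancherel's formula and the hypothesis, $\liminf_{T\to\infty}\|G\ast b_T\|_{L^2}<\infty$. Since $G\ast b_T\to G\ast b$ pointwise, Fatou's lemma gives $G\ast b\in L^2(\R)$. Its derivative $G'\ast b$ is bounded, and a Lipschitz function in $L^2(\R)$ vanishes at infinity. Hence $G\ast b(t)\to0$ as $t\to\infty$.

{\it High frequencies.} Let $\varpi$ be the modulus of continuity of $\dot a$ on $\R_+$, which is bounded. As $\int\theta=1$, we have $(b-\theta_\epsilon\ast b)(t)=\int\theta(s)\big(b(t)-b(t-\epsilon s)\big)\ud s$. The contribution of $s>t/\epsilon$ vanishes as $t\to\infty$, and the rest is at most $\int|\theta(s)|\,\varpi(\epsilon|s|)\ud s$.

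\smallskip
Adding the three bounds,
\[
\limsup_{t\to\infty}|\dot a(t)|\le\epsilon\,\|a\|_\infty\big(\|\theta'\|_{L^1}+\|\theta\|_\infty\big)+\int_\R|\theta(s)|\,\varpi(\epsilon|s|)\ud s .
\]
The right hand side tends to $0$ with $\epsilon$.
\end{ProofOf}

\subsection{The omega-limit set}

\begin{lemma}
\label{omega}
Suppose that $u_k\to\infty$ and $f(u_k)\wto f^\ast$, and let $\rho^\ast$ be the spatial density of $f^\ast$. Then $f^\ast\in SEq$ and, whenever $t_k\to t\in\R$,
\[
f(u_k+t_k)\wto\mathcal S^{\rho^\ast}_tf^\ast,\qquad
\mathcal S^{\rho(u_k)}_{t_k}f(u_k)\wto\mathcal S^{\rho^\ast}_tf^\ast,\qquad
\rho(u_k+t_k)\wto\rho^\ast .
\]
\end{lemma}

\begin{ProofOf}{Lemma \ref{omega}}
We have $f_s(\{|v|>R\})\le2\mathcal E/R^2$ for all $s\ge0$. So whenever a sequence $f(s_k)$ converges weak star, its spatial densities converge weak star to that of the limit. In particular $\rho(u_k)\wto\rho^\ast$. Since $\Sigma$ and $\nabla\Sigma$ are Lipschitz and vanish at infinity, it follows that
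\begin{equation}
\label{U}
U(u_k)\to\Sigma\ast\rho^\ast\quad\text{and}\quad\nabla U(u_k)\to\nabla\Sigma\ast\rho^\ast\quad\text{locally uniformly.}
\end{equation}

{\it First step: the limit dynamics.} Fix $T>\sup_k|t_k|$, and discard the indices with $u_k<T$. By \eqref{eta} and \eqref{dev}, for $|s-u_k|\le T$,
\[
\|\nabla\Phi(s)+\kappa\nabla U(u_k)\|_\infty\le\gamma(s)+\kappa\int_{u_k-T}^{u_k+T}\eta(\tau)\ud\tau+\int_0^s|K(\tau)|\,\eta(s-\tau)\ud\tau .
\]
The functions $\gamma$ and $K$ are integrable, while $\eta$ is bounded and tends to $0$. By dominated convergence the last term tends to $0$ as $s\to\infty$. Therefore the integral of the right hand side over $[u_k-T,u_k+T]$ tends to $0$.

Now let $g^k_s$ be either $f(u_k+s)$ or $\mathcal S^{\rho(u_k)}_sf(u_k)$. It solves \eqref{lin} on $I=[-T,T]$ with $g^k_0=f(u_k)$, for the potential $\Lambda_k=\Phi(u_k+\cdot)$ or $\Lambda_k=-\kappa U(u_k)$ respectively. Put $\Lambda=-\kappa\Sigma\ast\rho^\ast$, with flow $\varphi$. In both cases, the preceding bound and \eqref{U} give $\nabla\Lambda_k\to\nabla\Lambda$ in $L^1(I;L^\infty(B_R))$ for every $R$. For $\chi\in C_c^\infty(\R^{2d})$, Lemma \ref{stab} yields
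\[
\langle g^k_{t_k},\chi\rangle=\langle f(u_k),\chi\circ\varphi_0^{t_k}\rangle+o(1)
\longrightarrow\langle f^\ast,\chi\circ\varphi_0^t\rangle=\langle\mathcal S^{\rho^\ast}_tf^\ast,\chi\rangle ,
\]
because $\chi\circ\varphi_0^{t_k}$ converges uniformly to $\chi\circ\varphi_0^t\in C_c(\R^{2d})$. As the masses are bounded, this proves the first two limits.

\smallskip
{\it Second step: the limit density is constant.} Let $\mu$ be the spatial density of $\mathcal S^{\rho^\ast}_tf^\ast$. By the first step $\rho(u_k+t_k)\wto\mu$, so $U(u_k+t_k)\to\Sigma\ast\mu$ pointwise. On the other hand, $U(u_k+t_k)-U(u_k)\to0$ by \eqref{eta} and Proposition \ref{relax}. With \eqref{U} we get $\Sigma\ast\mu=\Sigma\ast\rho^\ast$, that is, $(\hat\mu-\hat\rho^\ast)\,\nu=0$. The function $\hat\mu-\hat\rho^\ast$ is continuous and $\supp\nu=\R^d$, so $\mu=\rho^\ast$. This is the third limit. Since $t$ is arbitrary, it also shows that $f^\ast\in SEq$.
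\end{ProofOf}

\subsection{Proof of Theorem \ref{main}}

Statement $(iii)$ follows in all cases from \eqref{eta} and Proposition \ref{relax}.

\medskip
{\it Proof of 2.} Take any sequences $u_k\to\infty$ and $t_k\in[-T,T]$. Along a subsequence, $f(u_k)\wto f^\ast$ and $t_k\to t$. By Lemma \ref{omega}, $f^\ast\in SEq$, and along this subsequence the three quantities
\begin{equation}
\label{three}
\dist\big(f(u_k),f^\ast\big),\qquad
\dist\big(f(u_k+t_k),\mathcal S^{\rho(u_k)}_{t_k}f(u_k)\big),\qquad
\dist\big(\rho(u_k+t_k),\rho(u_k)\big)
\end{equation}
tend to $0$. The sequences were arbitrary, so $(ii)$, $(iv)$ and \eqref{slow} hold for $\dist$.

\medskip
{\it Proof of 1.} If $V\to+\infty$ at infinity, the bound $E\le\mathcal E$ makes $(f_t)_{t\geq0}$ tight. Under tightness $f^\ast$ has mass $\m$, and then so have $\mathcal S^{\rho^\ast}_tf^\ast$ and $\rho^\ast$. All the convergences of Lemma \ref{omega} therefore hold for $W$, and we may replace $\dist$ by $W$ in \eqref{three}. This proves $(ii)$ and $(iv)$. It also shows that, for every $T>0$,
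\[
\delta_T(u):=\sup\big\{W(\rho(t),\rho(s)):\ s,t\ge u,\ |t-s|\le T\big\}\xrightarrow[u\to\infty]{}0 .
\]
Following the characteristics, for $s\le t$ we have
\[
W(\rho(t),\rho(s))\le\int_s^t\!\!\int|v|\ud f_\tau\ud\tau\le L\,(t-s),
\qquad W(\rho(t),\rho(s))\le2\m .
\]
Use the first bound when $t-s\le T$ and the second when $t-s>T$. This gives
\begin{equation}
\label{holder}
|\rho|_{C^{1/2}_W(u,\infty)}\le\max\Big\{\sqrt{L\,\delta_T(u)},\ \frac{2\m}{\sqrt T}\Big\}.
\end{equation}
Letting $u\to\infty$ and then $T\to\infty$ proves $(i)$. Finally, when $\m=1$, all the measures involved are probability measures, including $f^\ast$. The statements for $W_1$ then follow from $W_1\le2W$.
\mbox{}\hfill\rule{5.6pt}{6pt}

\begin{rmk}
\label{extension}
\upshape The proof gives two small improvements of part 1.
\begin{enumerate}
\item For a H\"older exponent $\lambda\in(0,1)$, the right hand side of \eqref{holder} becomes $\max\{L^\lambda\delta_T(u)^{1-\lambda},\,2\m T^{-\lambda}\}$. So $(i)$ holds for every such $\lambda$.
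\item Hypothesis {\bf(H4)} was used only to make $\dot a(\cdot,\xi)$ uniformly continuous. When $(f_t)_{t\ge0}$ is tight, this holds without {\bf(H4)}. Indeed, insert in the second integral of \eqref{a} a cut-off $\zeta\in C_c^\infty(\R^{2d};[0,1])$ equal to $1$ on $B_R$. This changes the integral by at most
\[
|\xi|\Big(2\mathcal E\sup_{t\geq0}f_t(\R^{2d}\setminus B_R)\Big)^{1/2},
\]
which tends to $0$ as $R\to\infty$. By \eqref{kin} and \eqref{bounds}, the time derivative of the truncated integral is at most $C_{\zeta,\xi}(1+\gamma(t))$ in modulus, with $\gamma\in L^1(\R_+)$. So $\dot a(\cdot,\xi)$ is a uniform limit of uniformly continuous functions. Part 1 therefore holds under {\bf(H1)--(H3)} and {\bf(H5)} alone. It covers, for instance, $V(x)=e^{|x|^2}$.
\end{enumerate}
\end{rmk}

\end{document}
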